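\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\calO}{\mathcal O}
\newcommand{\calN}{\mathcal N}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\tilX}{\widetilde X}
\newcommand{\veps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\title{A short proof of semistable reduction over thick log points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functorial semistable reduction theorem of Motzkin and Temkin over $k[\pi]/(\pi^n)$. It applies classical resolution once, to the reduction, and then adjoins the quotient of $\pi$ by an explicit monomial. The method also recovers their embedding into a log smooth scheme and extends the main theorem to all noetherian quasi-excellent schemes over this base.
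\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of semistable reduction over the thick point $B=\Spec(k[\pi]/(\pi^n))$, with $k$ a field of characteristic zero. The theorem is due to Motzkin and Temkin \cite{MT}, who were answering a question of Schnell and Shentu. It provides every generically smooth $B$-scheme with a functorial modification on which $\pi$ is the product of a nilpotent coordinate and a monomial.

As far as we know, the proof in \cite{MT} is the only one in the literature. It has three stages. First, the non-reduced scheme is desingularized by running an embedded principalization algorithm and analyzing its maximal contacts and orders at the step which blows up the generic point. Next, boundaries, transforms and principalization are developed on the resulting thick manifolds, and principalization is applied twice. Finally, further blowings up turn divisors with a monomial reduction into monomial divisors.

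We replace these stages by a classical resolution of the reduced scheme, of which only the statement is used, and one finite morphism given by a formula. No desingularization or principalization theory for non-reduced schemes is needed.

\subsection{Dividing $\pi$ by a monomial}\label{ideasec}
Resolving the reduction of a scheme does not resolve its nilpotent structure. For example, take $n=2$ and $X=\Spec(A)$, where
$$A=k[x,y,\pi,z]/(\pi^2,\ \pi z,\ z^2,\ xz-y\pi).$$
The reduction is a plane and $X\to B$ is smooth away from $x=0$, but the nilradical $(\pi,z)$ is not principal at the origin. Nevertheless, there is no need to blow up the plane. Adjoining $\veps=\pi/x^2$ gives $z=xy\veps$, and the ring becomes $k[x,y,\veps]/(\veps^2)$.

This is what happens in general. Suppose that the reduction of $X$ is smooth and $X\to B$ is smooth outside an snc divisor $t_1\cdots t_r=0$. Away from the divisor, functions on $X$ are locally polynomials in $\pi$, and their coefficients have bounded poles along it. The poles disappear when one rewrites them as polynomials in
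$$\veps=\pi/(t_1^{d_1}\cdots t_r^{d_r})$$
with large $d_i$. To obtain a functorial construction one needs canonical exponents. We show that it suffices to take $d_i=\ell_i+a_i$. Here $\ell_i$ is the length of the nilradical modulo $\pi$ at the generic point of $t_i=0$, and $a_i\ge 1$ bounds the multiplicity of the subscheme to be made monomial.

\begin{rem}
(i) Several ingredients come from \cite{MT}: transferring blowings up from the reduction to the scheme (\S3.1 there), absorbing a nilpotent summand into a unit (\S3.2), testing regularity of a function at the generic points of a divisor (\S4.2), and constructing a log smooth ambient scheme from a retract and log blowings up (\S\S4.3--4.4). In that paper they are applied to a scheme which has already been desingularized. Our point is that dividing $\pi$ by a monomial accomplishes the desingularization as well.

(ii) Dividing a nilpotent by an equation of a divisor is a familiar operation. It is the blowing up of a ribbon along a divisor of its reduction in Bayer--Eisenbud \cite{BE}, studied in higher multiplicity by Dr\'ezet \cite{Drezet}. Similar local blowings up appear in the work of Novacoski--Spivakovsky \cite{NS} on uniformization of non-reduced rings. Controlling such operations by a length is reminiscent of N\'eron's smoothening \cite[Chapter~3]{BLR}.
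\end{rem}

\subsection{Main results}\label{resultsec}
We use the terminology of \cite{MT}. Let $X$ be a $B$-scheme of finite type with an effective Cartier divisor $E$. The pair $(X,E)$ is {\em distinguished} if locally $X$ admits an \'etale $k$-morphism to
$$\Spec(k[\veps,t_1,\dots,t_m]/(\veps^n))$$
for which $E=V(t_1\cdots t_r)$ and $\pi=\veps t_1^{d_1}\cdots t_r^{d_r}$. A divisor is {\em $E$-monomial} if it is locally of the form $V(t_1^{b_1}\cdots t_r^{b_r})$ in such coordinates. For a distinguished pair, $E$ is an snc divisor and $X$ is a {\em principally thick manifold} (ptm): the reduction is regular, the nilradical $\calN$ is locally principal, and the modules $\calN^j/\calN^{j+1}$ are locally free on the reduction.

In its basic form the theorem reads as follows.

\begin{theor}[Motzkin--Temkin]
Every generically smooth $B$-scheme $X$ of finite type has a modification $X'\to X$ carrying a divisor $E'$ for which $(X',E')$ is distinguished. The pair can be chosen functorially with respect to smooth morphisms.
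\end{theor}

The full statement, which is the main theorem of \cite[\S3.3]{MT}, also makes a prescribed nowhere dense subscheme monomial. We prove it as Theorem~\ref{mainth}.

\begin{rem}
The auxiliary theorems of \cite{MT} on arbitrary generically nilprincipal varieties, on principalization by regular centers and on factorization are of independent interest. We neither use nor reprove them. Our modification need not coincide with theirs, and we do not try to minimize the exponents $d_i$.
\end{rem}

\subsection{Outline of the paper}
In Section~\ref{smoothsec} we pass to a scheme with a smooth reduction and bound the poles of its nilpotents. The finite modification is constructed in \S\ref{finitesec}, and the main theorem follows in \S\ref{mainsec}.

The rest of the paper is not needed for that proof. In \S\ref{qesec} we treat arbitrary noetherian quasi-excellent $B$-schemes, a generality which was not reached in \cite[\S3.4]{MT} for lack of a desingularization of non-reduced schemes. In Section~\ref{complsec} we recover the global embedding theorem of \cite[\S4.4]{MT} by a single log blowing up.

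\subsection{Conventions}
The field $k$ of characteristic zero and the integer $n\ge1$ are fixed. Schemes are noetherian and log schemes are fs. The reduction of $X$ is denoted $\tilX$, and the nilradical of $\calO_X$ is denoted $\calN$. A {\em modification} is a proper morphism which restricts to an isomorphism between dense open subschemes. Irreducible components of snc divisors are regular.

For elements $t_1,\dots,t_r$ of a ring $A$ we write $t=t_1\cdots t_r$ and $t^b=t_1^{b_1}\cdots t_r^{b_r}$. For $\veps\in A_t$, the ring $A[\veps]$ is the subring of $A_t$ generated by $\veps$ and the image of $A$. Embedded components are allowed, so $A\to A_t$ may have a kernel.

\section{Schemes with a smooth reduction}\label{smoothsec}
This section reduces the problem to the situation of \S\ref{ideasec} and proves the estimate on which the construction rests.

\subsection{Classical resolution}
We need functorial resolution of reduced varieties followed by functorial principalization, see \cite{Wlodarczyk} and \cite[Theorems~3.35 and 3.36]{Kollar}. The combined statement below is also a special case of \cite[Theorem~1.1.11]{Temkin}.

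\begin{theor}\label{classicalth}
Let $V$ be a reduced $k$-scheme of finite type, and let $W\into V$ be a nowhere dense closed subscheme such that $V\setminus W$ is smooth. There is a sequence of blowings up $V'\to\dots\to V$ with centers lying over $W$, such that $V'$ is smooth and $W\times_VV'$ is a divisor with snc support. The sequence is compatible with smooth morphisms, up to omitting blowings up with empty centers.
\end{theor}

Such a sequence can be performed on any thickening of $V$.

\begin{lem}\label{liftlem}
If $C$ is a closed subscheme of $\tilX$, then $\Bl_C(\tilX)$ is the reduction of $\Bl_C(X)$.
\end{lem}
\begin{proof}
The scheme $\Bl_C(\tilX)$ is reduced, and it is the strict transform of $\tilX$ in $\Bl_C(X)$. Thus it is a closed subscheme containing all points outside the exceptional divisor. These points are dense, since that divisor is Cartier.
\end{proof}

\subsection{Prepared pairs}

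\begin{defin}
A {\em prepared pair} $(X,D)$ consists of a $B$-scheme $X$ of finite type with $\tilX$ smooth over $k$, and an effective divisor $D$ on $\tilX$ with snc support, such that $U=X\setminus D$ is smooth over $B$. We write $D=\sum a_iD_i$, with $D_i$ the distinct irreducible components and $a_i\ge1$.
\end{defin}

Nothing is required of the nilpotents along $D$.

\begin{lem}\label{preparelem}
Let $X$ be a $B$-scheme of finite type with nowhere dense closed subschemes $S$ and $Z$, such that $X\setminus S$ is smooth over $B$. There is a prepared pair $(X_1,D)$ and a composition of blowings up $X_1\to X$ with the following properties: the preimage of $S\cup Z$ is the support of $D$, the morphism is an isomorphism over $X\setminus(S\cup Z)$, and $Z\times_X\tilX_1$ is a divisor $\le D$. The construction is smooth-functorial in $(X,S,Z)$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{classicalth} to $\tilX$ and the subscheme $W$ with ideal $\calI_S\calI_Z\calO_{\tilX}$. By Lemma~\ref{liftlem} we can successively blow up the same centers starting with $X$, and the resulting scheme $X_1$ has the given resolution as its reduction. Set $D=W\times_{\tilX}\tilX_1$. The product of $\calI_S\calO_{\tilX_1}$ and $\calI_Z\calO_{\tilX_1}$ is the invertible ideal of $D$. Hence both factors are invertible and define divisors $\le D$. Functoriality holds because reductions, products of ideals and blowings up commute with smooth base change.
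\end{proof}

\subsubsection{Charts}\label{chartsec}
Fix a prepared pair $(X,D)$. The closed fiber of $U\to B$ is reduced, so $\calN/\pi\calO_X$ is supported on $D$. Therefore, at the generic point $\nu_i$ of $D_i$, the number
$$\ell_i=\operatorname{length}_{\calO_{X,\nu_i}}(\calN/\pi\calO_X)_{\nu_i}$$
is finite.

A {\em chart} consists of a connected affine open $\Spec(A)\subseteq X$ with nilradical $N\subset A$, a $k$-subalgebra $R\subseteq A$ with $A=R\oplus N$, and elements $t_1,\dots,t_r\in R=A/N$ generating the ideals of the components which meet $\Spec(A)$. We number these components $D_1,\dots,D_r$. Charts cover $X$, because the smoothness of $A/N$ implies that $A\to A/N$ has a section.

The map $R_t[\pi]/(\pi^n)\to A_t$ is an isomorphism, since both sides are flat over $k[\pi]/(\pi^n)$ and it is an isomorphism modulo $\pi$. Hence for every multi-index $m$,
\begin{equation}\label{basiseq}
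A_t=\bigoplus_{j=0}^{n-1}R_t\cdot(\pi/t^m)^j.
\end{equation}

\begin{lem}\label{keylem}
Given a chart, set $\delta=\pi/t^\ell$. Then the image of $N$ in $A_t$ is contained in $\delta R[\delta]$.
\end{lem}
\begin{proof}
Let $K$ be the fraction field of $R$, and let $R_i\subset K$ be the localization of $R$ at the prime $(t_i)$. Denote by $A_i$ and $N_i$ the images of $\calO_{X,\nu_i}=A\otimes_RR_i$ and of its nilradical in
$$A_t\otimes_RK=\bigoplus_{j=0}^{n-1}K\delta^j.$$
An $\calO_{X,\nu_i}$-module of length $\ell_i$ is killed by $t_i^{\ell_i}$, so $t_i^{\ell_i}N_i\subseteq\pi A_i$. The other $t_j$ are units of $R_i$, and hence $N_i\subseteq\delta A_i$. Thus
$$A_i=R_i+N_i\subseteq R_i+\delta A_i.$$
Iterating this inclusion and using $\delta^n=0$, we obtain $A_i\subseteq R_i[\delta]$.

Now expand the image of an element of $N$ as $\sum_{j<n}c_j\delta^j$ with $c_j\in R_t$. We have just shown that each $c_j$ lies in every $R_i$. So $c_j$ has no poles on the normal scheme $\Spec(R)$, that is, $c_j\in R$. Finally, $c_0=0$ because the element is nilpotent.
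\end{proof}

\section{Resolution of $B$-schemes}
We now make a prepared pair distinguished without changing its reduction.

\subsection{The finite modification}\label{finitesec}

\begin{prop}\label{finiteprop}
To each prepared pair $(X,D)$ one can associate a finite modification $X'\to X$, which is an isomorphism over $U$ and on the reductions, so that the following hold.

(i) The subschemes $E'_i=D_i\times_XX'$ are Cartier divisors, and $(X',E')$ is distinguished for $E'=\sum E'_i$.

(ii) If $Z\into X$ is a closed subscheme and $Z\times_X\tilX=\sum b_iD_i\le D$, then $Z\times_XX'=\sum b_iE'_i$.

(iii) The construction is compatible with smooth morphisms.
\end{prop}
\begin{proof}
Step 1. {\em The local construction.} On a chart set
$$\veps=\pi/t^{\ell+a},\qquad A'=A[\veps]\subseteq A_t.$$
Since $\delta=t^a\veps$ and $A=R\oplus N$, Lemma~\ref{keylem} and \eqref{basiseq} give
\begin{equation}\label{formeq}
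A'=R\oplus R\veps\oplus\dots\oplus R\veps^{n-1},\qquad\veps^n=0,
\end{equation}
and
\begin{equation}\label{nileq}
NA'\subseteq t^a\veps A'.
\end{equation}
We claim that for any ideal $I\subseteq A$ and any multi-index $0\le b\le a$,
\begin{equation}\label{idealeq}
I+N=t^bA+N\quad\Longrightarrow\quad IA'=t^bA'.
\end{equation}
Indeed, $IA'\subseteq t^bA'$ by \eqref{nileq}. Conversely, $I$ contains an element of $t^b+N$. By \eqref{nileq}, its image in $A'$ has the form $t^b(1+\veps c)$, and $1+\veps c$ is a unit.

Step 2. {\em Gluing.} Let $u_1,\dots,u_r$ be the equations in another chart on the same open set. Since $a_i\ge1$, we can apply \eqref{idealeq} to $I=(u_i)$ and find that $u_i/t_i$ is a unit of $A'$. Hence $\pi/u^{\ell+a}\in A'$, and by symmetry the two charts define the same subring of $A_t=\Gamma(U\cap\Spec(A),\calO_X)$. Forming $A'$ also commutes with shrinking a chart, because the equation of a component which no longer meets the chart becomes a unit.

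So the rings $A'$ glue to a finite $\calO_X$-subalgebra of the direct image of $\calO_U$. Let $X'$ be its relative spectrum. It agrees with $X$ over $U$, and its reduction is $\tilX$.

By \eqref{idealeq}, $E'_i$ is defined by the non-zero divisor $t_i$, and (ii) holds. Near any point, the equations of the components through that point extend to \'etale coordinates $t_1,\dots,t_m$ on $\Spec(R)$. By \eqref{formeq}, these coordinates and $\veps$ define an \'etale morphism to $\Spec(k[\veps,t_1,\dots,t_m]/(\veps^n))$. As $\pi=\veps t^{\ell+a}$, this proves (i).

Step 3. {\em Functoriality.} Let $g\colon X^*\to X$ be smooth. Then $\tilX^*=\tilX\times_XX^*$, and $X^*$ with the pullback of $D$ is prepared. Given $y\in X^*$, take a chart around $g(y)$ in which all $t_i$ vanish at $g(y)$. Above it choose a connected affine neighborhood $\Spec(A^*)$ of $y$ on which the smooth divisors $g^{-1}(D_i)$ are irreducible. The smooth $R$-algebra $A^*/NA^*$ lifts to an $R$-subalgebra of $A^*$. We thus get a chart of $X^*$ with the same equations $t_i$ and the same multiplicities $a_i$.

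The lengths $\ell_i$ are also the same. Indeed, the module $\calN/\pi\calO_X$ pulls back to its analogue on $X^*$. The map of local rings at the generic points of the $i$-th components is flat, and both maximal ideals are generated by $t_i$ and $N$, so base change along it preserves lengths. Therefore the two charts have the same $\veps$. By flatness, $A[\veps]\otimes_AA^*$ embeds into $A^*_t$, and its image is $A^*[\veps]$. This proves (iii).
\end{proof}

\subsection{The main result}\label{mainsec}

\begin{theor}\label{mainth}
Let $X\to B$ be a generically smooth morphism of finite type, and let $Z\into X$ be a nowhere dense closed subscheme. One can associate to $(X,Z)$ a modification $X'\to X$ and a divisor $E'$ such that $(X',E')$ is a distinguished $B$-pair and $Z\times_XX'$ is an $E'$-monomial divisor. In particular, $X'$ is a ptm and $E'$ is snc. For any smooth morphism $X^*\to X$, the pair associated to $(X^*,Z\times_XX^*)$ is the pullback of $(X',E')$.
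\end{theor}
\begin{proof}
Let $S$ be the non-smooth locus of $X\to B$ with its reduced structure. It is closed and nowhere dense, and its formation commutes with smooth morphisms. Lemma~\ref{preparelem} provides a modification $X_1\to X$ and a prepared pair $(X_1,D)$, and Proposition~\ref{finiteprop} provides $X'\to X_1$ and $E'$. Part (ii) of the proposition applies to $Z\times_XX_1$. Both constructions are smooth-functorial.
\end{proof}

\begin{rem}
(i) The modification is an isomorphism over $X\setminus(S\cup Z)$, and the support of $E'$ is exactly the preimage of $S\cup Z$.

(ii) Finitely many nowhere dense subschemes, such as $Z$ and the components of an initial boundary, can be made monomial simultaneously. Apply the construction to the product of their ideals. Each of them then cuts out a divisor $\le D$ on $\tilX_1$, so Proposition~\ref{finiteprop}(ii) applies to each.
\end{rem}

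\subsection{Quasi-excellent schemes}\label{qesec}
Without the finite type assumption, the pair $(X,E)$ is called {\em distinguished} if $X$ is a ptm and locally $E=V(t_1\cdots t_r)$ and $\pi=\veps t^d$, where $\veps$ generates the nilradical and the $t_i$ cut out the components of an snc divisor on $\tilX$. The subalgebra $R$ of a chart may now fail to exist, but one can work with leading coefficients in place of expansions.

\begin{theor}\label{qeth}
The conclusion of Theorem~\ref{mainth} holds for every noetherian quasi-excellent $B$-scheme $X$ such that $X\to B$ is regular at the generic points. The construction is functorial for all regular morphisms between such schemes.
\end{theor}
\begin{proof}
Replace ``smooth'' by ``regular'' throughout. Theorem~\ref{classicalth} holds for reduced quasi-excellent schemes of characteristic zero by \cite[Theorem~1.1.11]{Temkin}, and hence Lemma~\ref{preparelem} extends too. The non-regular locus $S$ of $X\to B$ is the union of the singular locus of $V(\pi)$ and the non-flat locus, which is the support of $\Ann(\pi)/\pi^{n-1}\calO_X$. So $S$ is closed and compatible with regular morphisms. It remains to extend Proposition~\ref{finiteprop}.

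In a chart, now let $R$ be the quotient $A/N$, and let $t_i\in A$ be any lifts of equations of the $D_i$. Set $\delta=\pi/t^\ell$ and $C=A[\delta]$. Since $A_t$ is flat over $B$ and $A_t/\pi A_t=R_t$, multiplication by $\delta^j$ identifies $R_t$ with $\delta^jA_t/\delta^{j+1}A_t$ for $j<n$. Thus each $c\in\delta^jA_t$ has a coefficient $\lambda_j(c)\in R_t$.

We claim that $\lambda_j(c)\in R$ if $c\in C\cap\delta^jA_t$. By normality of $R$, it suffices to check this after localizing at each $\nu_i$. There $NC\subseteq\delta C$ by the definition of $\ell_i$, so $C/\delta C=R$. Suppose that $\lambda_j(c)\ne0$, and write $c=\delta^mu$ with $u\in C$ and $m$ maximal. Then $u$ has a non-zero image in $R$. It follows that $m=j$ and that $\lambda_j(c)$ is this image, which proves the claim.

Return to the whole chart. Lifting $\lambda_j(c)$ to $A$, we obtain
$$C\cap\delta^jA_t\subseteq\delta^jC+(C\cap\delta^{j+1}A_t).$$
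Descending induction from $j=n$ gives $C\cap\delta^jA_t=\delta^jC$, and in particular $NC\subseteq\delta C$. So \eqref{nileq} holds for $\veps=\delta/t^a$ and $A'=A[\veps]$, and therefore $A'/\veps A'=R$. For $j<n$, the surjection $R\to\veps^jA'/\veps^{j+1}A'$ is injective because it is so after inverting $t$. Hence $\Spec(A')$ is a ptm with nilradical $(\veps)$, and this takes the place of \eqref{formeq}. The proofs of \eqref{idealeq}, of gluing and of functoriality apply as before, with no subalgebras to be chosen.
\end{proof}

\section{Complements}\label{complsec}
We return to schemes of finite type and realize a resolution globally as a component of a log smooth $B$-scheme. For this it suffices to arrange that the subalgebras $R$ of the charts are globally compatible.

\subsection{Retracts}
A {\em retract} of $X$ is a section $s\colon\calO_{\tilX}\to\calO_X$ of the reduction map of sheaves of $k$-algebras. A {\em generic retract} is such a section on the stalks at the generic points. One always exists, since $\tilX$ is generically smooth over $k$. If $X^*\to X$ is \'etale, a retract or a generic retract of $X$ lifts uniquely to $X^*$, by the infinitesimal lifting property of $\tilX^*\to\tilX$.

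\begin{lem}\label{retractlem}
Let $(X,Z)$ be as in Theorem~\ref{mainth}, and let $s$ be a generic retract. There is a modification $X_2\to X$ and a prepared pair $(X_2,D)$ such that $s$ extends to a retract of $X_2$ and $Z\times_X\tilX_2$ is a divisor $\le D$. The construction is \'etale-functorial in $(X,Z,s)$.
\end{lem}
\begin{proof}
If $X\to B$ is smooth at $x$, then $\calO_{X,x}$ embeds into the local ring of the unique generic point $\eta$ specializing to $x$. Let $U_0$ be the set of such $x$ with $s(\calO_{\tilX,x})\subseteq\calO_{X,x}$. This condition can be tested on finitely many $k$-generators of an affine coordinate ring of $\tilX$, so $U_0$ is open and dense. Apply Lemma~\ref{preparelem} to the reduced subscheme $S=X\setminus U_0$ and to $Z$. We obtain $(X_1,D)$ such that $s$ is a retract on $U=X_1\setminus D$.

On a chart of $X_1$, let $A_2\subseteq A_t$ be the $A$-algebra generated by $s(A/N)$. It is generated by the nilpotents $s(f)-f$, where $f$ runs through a finite set of $k$-generators of $R=A/N$. So it is finite over $A$ and has reduction $A/N$. Its formation commutes with inverting $h\in R$, because $s(h)-h$ is a nilpotent of $A_2$. These algebras therefore define a finite modification $X_2\to X_1$, which is an isomorphism over $U$ and on the reductions. It has the required properties.

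Let $g\colon X^*\to X$ be \'etale, and let $s^*$ be the lift of $s$. Since retracts lift, $g^{-1}(U_0)\subseteq U_0^*$. Conversely, let $y\in U_0^*$ and $x=g(y)$. Then $X\to B$ is smooth at $x$, and
$$s(\calO_{\tilX,x})\subseteq\calO_{X,\eta}\cap\calO_{X^*,y}=\calO_{X,x}$$
by faithful flatness. Hence $U_0^*=g^{-1}(U_0)$ and $X_1^*=X_1\times_XX^*$. By flatness, $X_2\times_XX^*$ is defined by the algebra generated over $\calO_{X_1^*}$ by the image of $s$, so this algebra lies in $\calO_{X_2^*}$. It also contains the image of $s^*$, because the retract of $X_2$ lifts to $X_2\times_XX^*$. Thus $X_2^*=X_2\times_XX^*$.
\end{proof}

\subsection{Log smooth resolution}
Give $B$ the log structure generated by $\log\pi$. A closed subscheme of a log scheme is {\em monomial} if its ideal is generated by the image of an ideal of the log structure. We use the standard facts that log blowings up are proper and log \'etale, commute with strict base change, and are computed on monoid charts; see \cite[\S4]{Niziol}.

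\begin{theor}\label{logth}
Let $(X,Z)$ be as in Theorem~\ref{mainth}. There is a modification $X'\to X$ and a closed $B$-immersion of $X'$ into a log smooth $B$-scheme $Y$ with the following properties.

(i) Each connected component of $X'$ is an irreducible component of $Y$.

(ii) $Z'=Z\times_XX'$ is a divisor on $X'$, and $X'$ and $Z'$ are monomial in $Y$.

(iii) If $X$ is proper over $B$, then so is $Y$.

The construction depends only on $(X,Z)$ and a generic retract, and it is \'etale-functorial in these data.
\end{theor}
\begin{proof}
Apply Proposition~\ref{finiteprop} to the pair $(X_2,D)$ of Lemma~\ref{retractlem}, using charts with $R=s(A/N)$. Set $V=\tilX_2$ and $d=\ell+a$. The retract identifies $U=X_2\setminus D$ with $(V\setminus D)\times_kB$, and $X'$ is locally the spectrum of
$$R[\pi/t^d]\subseteq R_t[\pi]/(\pi^n).$$
Moreover, $Z'$ is the divisor $V(t^b)$, where $Z\times_XV=\sum b_iD_i$.

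Give $V$ the log structure of the snc divisor $\sum D_i$. The product $V\times_kB$ is then log smooth over $B$. Let $J$ be the ideal of its log structure generated locally by $\log\pi$ and $\log t^d$, and let $Y$ be the log blowing up along $J$. Then $Y$ is log smooth over $B$. It is proper over $V\times_kB$, which gives (iii).

Over $\Spec(R)$, the scheme $Y$ is covered by two charts. On the first, $\log t^d$ generates $J$. Its monoid is freely generated by the $\log t_i$ and $\log e=\log\pi-\log t^d$, so this chart is
$$\Spec\bigl(R[e]/(e^nt^{nd})\bigr),\qquad\pi=et^d.$$
On the second, $\log\pi$ generates $J$. Dividing $\log\pi$ by a local generator of $J$ therefore defines a global monomial ideal $\calJ\subseteq\calO_Y$, equal to $(e)$ on the first chart and to $(1)$ on the second.

Consequently, $V(\calJ^n)$ is given over $\Spec(R)$ by the ring $R[e]/(e^n)=R[\pi/t^d]$. These identifications restrict to the identity on the schematically dense open $U$, so they glue to an isomorphism $V(\calJ^n)=X'$. The subscheme $Z'$ is defined by the monomial ideal $\calJ^n+(t^b)$, and this proves (ii). Since $J$ is trivial over $U$, the scheme $U$ is open in $Y$, and $X'$ is its schematic closure. The connected components of $X'$ are irreducible, so (i) follows.

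Finally, let $X^*\to X$ be \'etale, with the lifted generic retract. By Lemma~\ref{retractlem} and the proof of Proposition~\ref{finiteprop}(iii), the data $V$, $D$, $d$ and $X'$ pull back to the corresponding data for $X^*$. Hence $Y^*=Y\times_{\tilX}\tilX^*$, compatibly with the embeddings.
\end{proof}

\end{document}
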